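# Sharp condition number bounds for IETI-DP methods in $h$ and $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the condition number of Dual-Primal Isogeometric Tearing and Interconnecting (IETI-DP) methods for the Poisson problem. In two dimensions, the best known bound is $Cp\Lambda^2$, where $\Lambda=1+\log p+\log(H/h)$. We improve it to $C(\Lambda^2+\min\{H/h,\,p/(1+\log p)\})$ and show that this order is attained for all spline degrees $p$ and grid sizes $h$. The second term disappears if all inner knots have the same multiplicity, in particular for splines of maximum smoothness. It can always be removed by changing the diagonal scaling. The primal degrees of freedom may be vertex values, edge averages, or both. We also prove a sharp bound in three dimensions.

## 1. Introduction

Isogeometric Analysis (IgA) [11] discretizes a partial differential equation with the splines that describe the geometry. Realistic domains consist of many patches, and these are natural subdomains for the FETI-DP method [8]. The resulting solver, IETI-DP, was proposed in [13]. Bounds that are explicit in the grid size were proved for it and for the related BDDC method in [1, 9]. For spectral elements, bounds that are polylogarithmic in the degree are known [12].

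The first analysis of IETI-DP that is explicit in the spline degree is due to Schneckenleitner and Takacs [15]. For quasi-uniform grids on planar domains, their bound for the condition number is
$$
\kappa\le C\,p\,\Lambda^2,\qquad \Lambda:=1+\log p+\max_k\log\frac{H_k}{h_k},
$$
where $H_k$ and $h_k$ are the patch and grid sizes. The factor $p$ stems from an estimate for the discrete harmonic extension. It reappears in the later results for discontinuous Galerkin couplings [16] and adaptive configurations [19], and we know of no improvement. Most experiments show a much slower growth, so one would hope for $\kappa\le C\Lambda^2$.

We show that this bound is false in the generality of [15], but true in the cases most often used in practice. The optimal bound in the setting of [15] is
$$
\kappa\le C\Big(\Lambda^2+\min\Big\{\max_k\frac{H_k}{h_k},\ \frac{p}{1+\log p}\Big\}\Big).
$$
The second term is caused by neighboring patches that resolve boundary layers at their interface differently well. It is absent if the smoothness is the same throughout, and a modified diagonal scaling removes it for all knot vectors. These statements follow from a two-sided estimate that holds for each individual configuration, also on graded grids. In three dimensions, where the dependence on $p$ has been studied numerically [10, 17], we obtain a sharp bound as well.

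The main tool is the exact order of the constant in the trace inequality for univariate splines. This constant was examined numerically in [6]. Our upper bound for it reduces splines to exponential sums, for which such inequalities are classical [3]. We extend boundary data by expanding them in discrete eigenfunctions, as Costabel, Dauge and Demkowicz [7] did for polynomials. We keep the resulting discrete norms throughout, which avoids the need for an interpolation theorem for spline spaces. The overall structure is that of the standard FETI-DP theory [14, 20]. Lower bounds of order $\log^2(H/h)$ for low-order elements are due to Brenner and Sung [4, 5].

Sections 2 and 3 describe the discretization and the solver. Section 4 contains the planar theory, and Section 5 treats three dimensions. Section 6 compares the theory with published experiments, and Section 7 concludes.

## 2. The model problem

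Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain and $f\in L_2(\Omega)$. We seek $u\in H^1_0(\Omega)$ with
$$
(\nabla u,\nabla v)_{L_2(\Omega)}=(f,v)_{L_2(\Omega)}\quad\text{for all } v\in H^1_0(\Omega).
$$
The domain is divided into non-overlapping patches $\Omega^{(k)}=G_k(\widehat\Omega)$, where $\widehat\Omega=(0,1)^2$. Each $G_k$ is injective, continuous and piecewise $C^1$ on the closed square, for example a B-spline or NURBS map.

**Assumption 1.** There are patch sizes $H_k$ with $\|\nabla G_k\|_{L_\infty}\le C_1H_k$ and $\|(\nabla G_k)^{-1}\|_{L_\infty}\le C_1/H_k$.

**Assumption 2.** The closures of two patches are disjoint or meet in one common vertex or one common edge. At most $C_2$ patches share a vertex.

We call a common edge an *interface* and denote it by $\Gamma^{(k,\ell)}$. Fix $p\ge1$. Each patch carries two $p$-open knot vectors on $[0,1]$, whose inner knots have arbitrary multiplicities between $1$ and $p$. The space $V^{(k)}$ is spanned by the mapped tensor-product B-splines that vanish on $\partial\Omega$.

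**Assumption 3.** On each interface, the nonzero traces of the mapped B-splines of the two patches coincide.

**Assumption 4.** There are $\widehat h_k\in(0,1]$ such that the breakpoints $0=\zeta_0<\dots<\zeta_n=1$ of both knot vectors of $\Omega^{(k)}$ satisfy $\zeta_1,\,1-\zeta_{n-1}\in[\widehat h_k/C_3,\widehat h_k]$ and
$$
\zeta_{i+1}\le C_3\zeta_i,\qquad 1-\zeta_{i-1}\le C_3(1-\zeta_i)\qquad(0<i<n).
$$

The grids are *quasi-uniform* if, moreover, all knot spans have lengths in $[\widehat h_k/C_3,\widehat h_k]$. Quasi-uniformity, which is assumed in [15], implies Assumption 4 after enlarging $C_3$. We set $h_k:=H_k\widehat h_k$ and $\Lambda_k:=1+\log p+\log(H_k/h_k)$.

Let $t_1\le t_2\le\cdots$ be the positive knots of a knot vector, repeated according to multiplicity. Its *boundary index* at $0$ is
$$
\beta:=p\sum_{j=1}^p\frac1{t_j}. \tag{2.1}
$$
The index at $1$ is defined by reflection. Every index on $\Omega^{(k)}$ satisfies
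$$
\max\{p^2,\ p/\widehat h_k\}\le\beta\le C_3\,p^2/\widehat h_k. \tag{2.2}
$$
We write $\beta_{k,\ell}$ for the index of the knot vector of $\Omega^{(k)}$ that is transversal to $\Gamma^{(k,\ell)}$, taken at the end point on that interface.

## 3. The IETI-DP solver

Let $W^{(k)}$ be the space of traces of $V^{(k)}$ on $\partial\Omega^{(k)}$, and let $W:=\prod_kW^{(k)}$. We identify functions with their coefficient vectors. The block diagonal Schur complement $S$ satisfies
$$
\|u\|_S^2=\sum_k|\mathcal H_hu^{(k)}|^2_{H^1(\Omega^{(k)})},
$$
where $\mathcal H_hu^{(k)}\in V^{(k)}$ is the extension of least energy. The subspace $\widetilde W\subset W$ consists of the functions for which neighboring patches have the same

- vertex values (Algorithm A),
- edge averages (Algorithm B), or
- vertex values and edge averages (Algorithm C).

Each row of the jump matrix $B$ is the difference of two matching coefficients. Vertex coefficients are omitted for Algorithms A and C. For Algorithm B, all pairs of patches at a vertex are coupled.

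Let $\widetilde S^{-1}$ be the solution operator for $S$ on $\widetilde W$. The IETI-DP matrix and the scaled Dirichlet preconditioner are
$$
F:=B\widetilde S^{-1}B^\top,\qquad M_{\rm sD}:=BD^{-1}SD^{-1}B^\top .
$$
We assume $F\neq0$ and consider two diagonal matrices $D$.

- *Multiplicity scaling:* $d_{ii}$ is the number of patches that share the $i$th basis function.
- *Resolution scaling:* for the non-vertex coefficients of $\Omega^{(k)}$ on $\Gamma^{(k,\ell)}$, we instead take $d_{ii}:=(\beta_{k,\ell}+\beta_{\ell,k})/\beta_{k,\ell}$.

The second choice is a weighted scaling of the usual kind [20], with new weights. Other alternatives to multiplicity scaling in IgA are found in [2, 19].

Let $P:=D^{-1}B^\top B$. For $u\in\widetilde W$, the operator $P$ subtracts from each coefficient a weighted mean of all matching coefficients. So $u-Pu$ is continuous, which gives $Pu\in\widetilde W$ and $BPu=Bu$.

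We denote by $\kappa$ the ratio of the extreme nonzero eigenvalues $\lambda_{\max}$ and $\lambda_{\min}$ of $M_{\rm sD}F$. They are the extreme values of $\mu^\top M_{\rm sD}\mu/\mu^\top F^+\mu$ on the range $B\widetilde W$ of $F$, where $F^+$ is the pseudoinverse. For $\mu=Bu$, the numerator is $\|Pu\|_S^2$ and the denominator is the least energy in $\widetilde W$ with jump $\mu$. Hence, as in [14],
$$
\lambda_{\max}=\max_{u\in\widetilde W\setminus\{0\}}\frac{\|Pu\|_S^2}{\|u\|_S^2},\qquad
\lambda_{\min}=\min_{u\in\widetilde W,\,Bu\ne0}\frac{\|Pu\|_S^2}{\min\{\|v\|_S^2:v\in\widetilde W,\ Bv=Bu\}}\ge1. \tag{3.1}
$$

*Remark.* The preprint version of [15] states $d_{ii}$ as the number of multipliers acting on a coefficient, which is the multiplicity minus one. For Algorithms A and C, this does not affect $\kappa$. For Algorithm B, we use the standard definition because it gives $BP=B$, as the framework of [14] requires.

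## 4. Condition number estimate

**Notation.** We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $C_1,C_2,C_3$, and $a\eqsim b$ if also $b\lesssim a$. *Large* means larger than a suitable constant of this kind. The norm of $L_2(0,1)$ is $\|\cdot\|$.

Let $\Lambda_\times$ be the maximum of $\Lambda_k$ over the patches that have two adjacent interfaces, and let $\Lambda_\times:=1$ if there are none. For an interface $\Gamma$, let $\omega_\Gamma$ be the maximum of $\|v'\|/\|v\|$ over the univariate spline space along $\Gamma$. Define
$$
\rho:=\max_{\Gamma=\Gamma^{(k,\ell)}}\frac{\min\{\beta_{\ell,k},\,\omega_\Gamma\}}{\beta_{k,\ell}},
$$
where both orders of $k$ and $\ell$ are included.

**Theorem 4.1.** *Under Assumptions 1–4, each of the Algorithms A, B and C satisfies*
$$
\kappa\eqsim\Lambda_\times^2+\rho\quad\text{for multiplicity scaling},\qquad
\kappa\lesssim\Lambda_\times^2\quad\text{for resolution scaling}.
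$$

**Corollary 4.2.** *Consider quasi-uniform grids and multiplicity scaling.*

*(a) If all inner knots have the same multiplicity, then $\kappa\eqsim\Lambda_\times^2\le\Lambda^2$.*

*(b) For arbitrary multiplicities, $\kappa\lesssim\Lambda^2+\min\{\max_kH_k/h_k,\ p/(1+\log p)\}$.*

*(c) For all $p,n\ge1$, there is a four-patch discretization with $H_k/h_k=n$ for which $\kappa$ has the order given in (b).*

Taking $n=p$ in (c) gives $\kappa\eqsim p/(1+\log p)$. So no polylogarithmic bound holds for multiplicity scaling in general.

We work on the parameter domain, since Assumption 1 gives $|u|_{H^1(\Omega^{(k)})}\eqsim|u\circ G_k|_{H^1(\widehat\Omega)}$. Edge averages become integrals over $(0,1)$ with a weight $\eqsim1$.

The two parameterizations of an interface differ by a bi-Lipschitz map with constants $\eqsim1$. All interface norms below are defined through the $L_2$- and $H^1$-norms, so we need not distinguish the two. Comparing the lengths of the interface and of its first element shows that $H_k\eqsim H_\ell$ and $\widehat h_k\eqsim\widehat h_\ell$ for patches sharing an interface. By (2.2), this implies $\rho\lesssim p$.

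### 4.1. Boundary layers in spline spaces

Let $\mathcal S$ be a univariate spline space with index $\beta$ at $0$. The next two lemmas show that $1/\beta$ is the width of the thinnest boundary layer in $\mathcal S$, and that all larger widths occur.

**Lemma 4.3.** *Every $v\in\mathcal S$ satisfies $|v(0)|^2\le12\beta\|v\|^2$.*

*Proof.* Let $\tau:=t_p$. Let $v_0$ equal $v$ on $[0,\tau)$ and vanish on $[\tau,\infty)$. Then $v_0$ is a linear combination of functions $(1-x/t)_+^{p-i}$. Here, either $t<\tau$ is a positive knot and $i$ is less than its multiplicity, or $t=\tau$ and $i\le p$. Define
$$
f(y):=\frac1{p!}\int_0^\infty v_0(y/s)\,s^pe^{-s}\,ds .
$$
Then $f(0)=v(0)$. The Minkowski and Cauchy–Schwarz inequalities give $\|f\|_{L_2(0,\infty)}\le\sqrt{p+1}\,\|v\|$.

The transform maps $(1-x/t)_+^{p-i}$ to
$$
\frac1{p!}\int_{y/t}^\infty(s-y/t)^{p-i}s^ie^{-s}\,ds,
$$
which is $e^{-y/t}$ times a polynomial of degree $i$. So $f$ lies in a space of exponential polynomials whose exponents $-\lambda_j$, listed with multiplicity, satisfy
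$$
\sum_j\lambda_j\le\frac\beta p+\frac{p+1}\tau\le\frac{3\beta}p .
$$
This space has the classical orthonormal basis whose Laplace transforms are $\frac{\sqrt{2\lambda_j}}{z+\lambda_j}\prod_{i<j}\frac{z-\lambda_i}{z+\lambda_i}$. The $j$th basis function has the value $\sqrt{2\lambda_j}$ at $0$. Hence
$$
|f(0)|^2\le2\sum_j\lambda_j\,\|f\|^2_{L_2(0,\infty)}\le12\beta\|v\|^2. \qquad\square
$$

**Lemma 4.4.** *For every $\omega\ge1$, there is $\theta_\omega\in\mathcal S$ with $\theta_\omega(0)=1$, $\theta_\omega(1)=0$ and*
$$
\|\theta_\omega\|^2\eqsim\frac1{\min\{\omega,\beta\}},\qquad\|\theta_\omega'\|^2\eqsim\min\{\omega,\beta\}.
$$

*Proof.* We may assume $\omega\le\beta$. Since $1\le2\|\theta_\omega\|\|\theta_\omega'\|$, it suffices to prove the upper bounds.

Let $L_q$ be the Legendre polynomial of degree $q\ge 1$, and let
$$
\psi_q(y):=(1-y)_+\,L_q'(1-2y)/L_q'(1).
$$
We have $L_q'(1)=q(q+1)/2$ and $\int_{-1}^1(L_q')^2=q(q+1)$. Polynomials $v$ of degree $q$ satisfy $\|v'\|\le2\sqrt3\,q^2\|v\|$, see [18, Theorem 3.91]. Therefore
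$$
\|\psi_q\|^2\le2/q^2,\qquad\|\psi_q'\|^2\le24q^2. \tag{4.1}
$$
For $\omega\le p^2$, we take $\theta_\omega:=\psi_q$ with $q=\lceil\sqrt\omega\,\rceil$.

For larger $\omega$, choose $p$ consecutive knots and put $\lambda_j:=1/t_{i+j}$ for $j=1,\dots,p$. Let $\beta^{[i]}:=p\sum_j\lambda_j$. Consider the divided difference
$$
\vartheta(x):=[\lambda_1,\dots,\lambda_p]f_x,\qquad f_x(\lambda):=\lambda^p(1-\lambda x)_+^p .
$$
It is a linear combination of the derivatives $f_x^{(r)}(\lambda_j)$, where $r$ is less than the multiplicity of $\lambda_j$ in the list. As a function of $x$, such a derivative is a piecewise polynomial of degree $p$ that is $C^{p-r-1}$ at $t_{i+j}$ and vanishes from there on. Thus $\vartheta\in\mathcal S$ and $\vartheta(1)=0$.

The Rodrigues formula and the Legendre differential equation give
$$
\frac{d^{p-1}}{dy^{p-1}}\big[y^p(1-y)_+^p\big]=p!\,y\,\psi_p(y).
$$
Consequently, $f_x^{(p-1)}(\lambda)=p!\,\lambda\,\psi_p(\lambda x)$. Let $Z:=\sum_j\xi_j\lambda_j$, where $\xi$ is uniformly distributed on the simplex $\{\xi_j\ge0,\ \sum_j\xi_j=1\}$. The Hermite–Genocchi formula now yields
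$$
\vartheta(x)=\frac{\mathbb E\,f_x^{(p-1)}(Z)}{(p-1)!}=p\,\mathbb E\big[Z\,\psi_p(Zx)\big].
$$
We have $\mathbb EZ=\beta^{[i]}/p^2$. From $\mathbb E\xi_j\xi_l=(1+\delta_{jl})/(p(p+1))$, we also get $\mathbb EZ^2\le2(\mathbb EZ)^2$, and so $\mathbb EZ^{3/2}\le\sqrt2\,(\mathbb EZ)^{3/2}$.

By the Minkowski inequality and (4.1), the function $\theta:=\vartheta/\vartheta(0)$ satisfies
$$
\|\theta\|^2\le\Big(\frac{\mathbb EZ^{1/2}}{\mathbb EZ}\Big)^2\|\psi_p\|^2\le\frac2{\beta^{[i]}},\qquad
\|\theta'\|^2\le\Big(\frac{\mathbb EZ^{3/2}}{\mathbb EZ}\Big)^2\|\psi_p'\|^2\le48\beta^{[i]}.
$$
As $i$ increases, $\beta^{[i]}$ decreases from $\beta$ to $p^2$. Assumption 4 gives $\beta^{[i]}\le C_3\beta^{[i+1]}$. So we can choose $i$ with $\beta^{[i]}\eqsim\omega$. $\square$

The corresponding functions for the end point $1$ are denoted by $\bar\theta_\omega$.

### 4.2. Estimates for the discrete harmonic extension

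Let $X$ be one of the spaces
$$
\mathcal S,\qquad \mathcal S_1:=\{v\in\mathcal S:v(1)=0\},\qquad\mathcal S_0:=\{v\in\mathcal S_1:v(0)=0\}.
$$
Choose an $L_2$-orthonormal basis $(\phi_j)$ of $X$ with $(\phi_i',\phi_j')_{L_2}=\omega_j^2\delta_{ij}$ and $\omega_j\ge0$. By the Poincaré inequalities, all $\omega_j$ are at least $1$, except for the constant function in $\mathcal S$. For $v=\sum_jv_j\phi_j$, we define
$$
|v|_X^2:=\sum_j\omega_jv_j^2,\qquad \mathcal K_X(t,v)^2:=\min_{z\in X}\big(\|v-z\|^2+t^2\|z'\|^2\big).
$$
The minimizer is $z_t=\sum_jv_j\phi_j/(1+t^2\omega_j^2)$, and the minimum is $\sum_jv_j^2\,t^2\omega_j^2/(1+t^2\omega_j^2)$. Thus
$$
\int_0^\infty\mathcal K_X(t,v)^2\,\frac{dt}{t^2}=\frac\pi2|v|_X^2. \tag{4.2}
$$
We also note that $|v|_X^2\le\|v\|\|v'\|$ and $\|v-\int_0^1v\|\le|v|_{\mathcal S}$. Finally, every $v\in H^1(0,1)$ satisfies
$$
\sigma|v(0)|^2\le2\sigma^2\|v\|^2+\|v'\|^2\qquad(\sigma\ge1). \tag{4.3}
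$$

**Lemma 4.5.** *Let $\mathcal T$ be a spline space in the variable $y$ with index $\beta_{\mathcal T}$ at $0$.*

*(a) If $U\in X\otimes\mathcal T$ and $v=U(\cdot,0)$, then $|v|_X^2+\beta_{\mathcal T}^{-1}\|v'\|^2\lesssim|U|^2_{H^1}$.*

*(b) If $X\in\{\mathcal S_0,\mathcal S_1\}$ and $v\in X$, there is $U\in X\otimes\mathcal T$ with $U(\cdot,0)=v$, $U(\cdot,1)=0$ and $|U|^2_{H^1}\lesssim|v|_X^2+\beta_{\mathcal T}^{-1}\|v'\|^2$.*

*Proof.* For $U=\sum_j\phi_j(x)U_j(y)$, we have
$$
|U|_{H^1}^2=\sum_j\big(\|U_j'\|^2+\omega_j^2\|U_j\|^2\big).
$$
For (a), apply (4.3) with $\sigma=\omega_j$ and Lemma 4.3 to each $U_j$ with $\omega_j\ne0$. For (b), take $U_j:=v_j\theta_{\omega_j}$ with $\theta_{\omega_j}\in\mathcal T$ from Lemma 4.4. The $j$th summand is then $\lesssim v_j^2(\omega_j+\omega_j^2/\beta_{\mathcal T})$. $\square$

### 4.3. Embedding and tearing

In this subsection, $\mathcal S$ belongs to a patch $\Omega^{(k)}$. Its indices at $0$ and $1$ are $\beta_0$ and $\beta_1$. By (2.2), we have $1+\log\beta_i\eqsim\Lambda_k$.

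**Lemma 4.6.** *For $v\in\mathcal S$ and $\sigma\ge1$, we have*
$$
|v(0)|^2\lesssim\log(2+\beta_0/\sigma)\,\big(\sigma\|v\|^2+|v|_{\mathcal S}^2\big).
$$

*Proof.* Let $n:=\lceil\log_2(2+\beta_0/\sigma)\rceil$. For $0\le i<n$, let $w_i$ be the part of the expansion of $v$ with $2^i\sigma\le\sigma+\omega_j<2^{i+1}\sigma$. Let $w_n$ be the remainder.

Then $|w_i(0)|^2\lesssim2^i\sigma\|w_i\|^2$. This follows from (4.3) for $i<n$ and from Lemma 4.3 for $i=n$. Since $\sum_i2^i\sigma\|w_i\|^2\le\sigma\|v\|^2+|v|_{\mathcal S}^2$, the Cauchy–Schwarz inequality finishes the proof. $\square$

Let $b_0(x)=(1-x/t_1)_+^p$ and $b_1$ be the first and the last B-spline. With $\epsilon:=\widehat h_k/p$, we have
$$
\|b_i\|^2\eqsim\epsilon,\qquad\|b_i'\|^2\eqsim1/\epsilon. \tag{4.4}
$$
Deleting the two vertex coefficients of $v\in\mathcal S$ gives $v^\circ:=v-v(0)b_0-v(1)b_1\in\mathcal S_0$.

**Lemma 4.7.** *Let $v\in\mathcal S$, $c:=\int_0^1v$ and $Q:=\Lambda_k|v|_{\mathcal S}^2+c^2$. Then*
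$$
|v(0)|^2+|v(1)|^2\lesssim Q\qquad\text{and}\qquad|v^\circ|_{\mathcal S_0}^2\lesssim\Lambda_kQ.
$$

*Proof.* Lemma 4.6, applied to $v-c$ with $\sigma=1$, gives the first bound.

For the second, let $w\in\mathcal S_0$, $g\in\mathcal S$ and $t\le1$. Insert $g-g(0)\theta_{1/t}-g(1)\bar\theta_{1/t}\in\mathcal S_0$ into the definition of $\mathcal K_{\mathcal S_0}(t,w)$. By Lemma 4.4, the correction at $0$ costs $\lesssim(t+1/\beta_0)|g(0)|^2$. Since $w(0)=0$, Lemma 4.3 gives $|g(0)|^2\le12\beta_0\|w-g\|^2$. The same holds at $1$. Therefore
$$
\mathcal K_{\mathcal S_0}(t,w)^2\lesssim\|w-g\|^2+t^2\|g'\|^2+t\big(|g(0)|^2+|g(1)|^2\big). \tag{4.5}
$$

Now let $z_t$ be the minimizer for $\mathcal K_{\mathcal S}(t,v)$. It has mean $c$ and satisfies $|z_t|_{\mathcal S}\le|v|_{\mathcal S}$. So the first bound of the lemma applies to $z_t$ as well. Put
$$
g_t:=\begin{cases}z_t&\text{if }t\ge\epsilon,\\ z_t-v(0)b_0-v(1)b_1&\text{if }t<\epsilon.\end{cases}
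$$
By (4.4),
$$
r(t):=\|v^\circ-g_t\|^2+t^2\|g_t'\|^2\lesssim\mathcal K_{\mathcal S}(t,v)^2+Q\min\{\epsilon,t^2/\epsilon\}.
$$
With (4.2), this gives $\int_0^1r(t)\,t^{-2}dt\lesssim Q$.

For $t\le1/\beta_0$, Lemma 4.3 gives $t|g_t(0)|^2\le12\,r(t)$. For $t\ge1/\beta_0$, we use $|g_t(0)|^2\lesssim Q$. The end point $1$ is treated in the same way. Thus (4.5) yields
$$
\int_0^1\mathcal K_{\mathcal S_0}(t,v^\circ)^2\frac{dt}{t^2}\lesssim Q\,(1+\log\beta_0+\log\beta_1)\lesssim\Lambda_kQ.
$$
The integral over $t\ge1$ is at most $\|v^\circ\|^2\lesssim Q$. The claim follows from (4.2). $\square$

### 4.4. The upper bound

Let $u\in\widetilde W$, $U_k:=(\mathcal H_hu^{(k)})\circ G_k$ and $E_k:=|U_k|^2_{H^1(\widehat\Omega)}$. Fix an interface $\Gamma=\Gamma^{(k,\ell)}$ with spline space $\mathcal S$. Let $u_k,u_\ell\in\mathcal S$ be the two traces, and let $J:=u_k-u_\ell$ and $E:=E_k+E_\ell$.

*Step 1: the jump.* We claim that
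$$
|J(0)|^2+|J(1)|^2\lesssim\Lambda_\times E,\qquad|J^\circ|^2_{\mathcal S_0}\lesssim\Lambda_\times^2E. \tag{4.6}
$$
Suppose first that neither patch has two adjacent interfaces. Then $U_k$ and $U_\ell$ vanish on the edges adjacent to $\Gamma$. So $J=J^\circ$, and Lemma 4.5(a) with $X=\mathcal S_0$ proves (4.6).

Otherwise, $\Lambda_k\lesssim\Lambda_\times$, and Lemma 4.5(a) gives $|J|_{\mathcal S}^2\lesssim E$. Let $c:=\int_0^1J$. If the edge average of $J$ vanishes, then $c^2\lesssim\|J-c\|^2\lesssim E$. If $J(0)=0$, then Lemma 4.6 gives $c^2=|(J-c)(0)|^2\lesssim\Lambda_kE$. For all three algorithms, Lemma 4.7 therefore applies with $Q\lesssim\Lambda_kE$ and proves (4.6).

Next, Lemma 4.5(a) and the inequality $\|u_\ell'\|^2\le\omega_\Gamma|u_\ell|_{\mathcal S}^2$ give
$$
\|J'\|^2\lesssim\beta_{k,\ell}E_k+\min\{\beta_{\ell,k},\omega_\Gamma\}E_\ell. \tag{4.7}
$$

*Step 2: the interface parts.* The function $(Pu)^{(k)}$ is a sum of interface parts $\alpha J^\circ$, extended by zero, and of vertex parts. Here $\alpha=1/2$ for multiplicity scaling, and $\alpha=\beta_{k,\ell}/(\beta_{k,\ell}+\beta_{\ell,k})$ for resolution scaling.

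By Lemma 4.5(b), an interface part has an extension that vanishes on the other three edges and has energy
$$
\lesssim|J^\circ|^2_{\mathcal S_0}+\frac{\alpha^2}{\beta_{k,\ell}}\|(J^\circ)'\|^2\lesssim\Lambda_\times^2E+\frac{\alpha^2}{\beta_{k,\ell}}\|J'\|^2.
$$
In the last step, we used (4.4), (4.6) and $\beta_{k,\ell}\,\epsilon\ge1$. By (4.7), the final term is $\lesssim(1+\rho)E$ for multiplicity scaling. For resolution scaling, it is $\lesssim E$, because $\alpha^2/\beta_{k,\ell}\le1/(\beta_{k,\ell}+\beta_{\ell,k})$.

*Step 3: the vertex parts.* These occur only for Algorithm B and only at interior vertices. By (4.4), a vertex basis function has energy $\eqsim1$. Its coefficient is the difference between the vertex value of $u^{(k)}$ and the mean of all values at that vertex.

The patches around the vertex are connected through interfaces. So the squared coefficient is bounded by a constant times the sum of the squared jumps at that vertex over these interfaces. These jumps are estimated in (4.6).

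Summing over all parts and using Assumption 2, we obtain $\|Pu\|_S^2\lesssim(\Lambda_\times^2+\rho)\|u\|_S^2$. The term $\rho$ is absent for resolution scaling. Together with (3.1), this proves both upper bounds in Theorem 4.1.

### 4.5. The lower bound

We now use multiplicity scaling. Since $\kappa\ge1$, we may assume that $\Lambda_\times^2+\rho$ is large. As $\rho\lesssim p$, there is then an interface on which $p/\widehat h$ is large.

On every such interface, there are $\eta,\eta_0\in\mathcal S_0$ with edge averages $1$ and $0$, respectively, whose $L_2$- and $H^1$-norms are $\eqsim1$. To see this, it suffices to find a two-dimensional subspace of $\mathcal S_0$ on which $\|v'\|\lesssim\|v\|$ and which contains a nonzero nonnegative function.

- For $p\ge3$, take the cubic polynomials in $\mathcal S_0$.
- For $p\le2$, the number $\widehat h$ is small. Let $s_2$ be the largest breakpoint $\le1/2$, and let $s_1$ be the largest one $\le s_2/2$. By Assumption 4, they split $(0,1)$ into three intervals of length $\eqsim1$. Take the span of $(1-x)^p-(1-x/s_i)_+^p$ for $i=1,2$.

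Each test function $u$ below lives on a single patch $\Omega^{(\ell)}$ and has zero vertex values and zero edge averages. So it belongs to $\widetilde W$ for all three algorithms. Let $v\in\mathcal S_0$ be its trace on $\Gamma=\Gamma^{(k,\ell)}$. By Assumption 2, $(Pu)^{(k)}$ equals $-v/2$ on $\Gamma$ and vanishes on the other edges. Lemma 4.5(a) gives
$$
\|Pu\|_S^2\gtrsim|v|_{\mathcal S_0}^2+\beta_{k,\ell}^{-1}\|v'\|^2. \tag{4.8}
$$

*Step 1: $\lambda_{\min}\lesssim1$.* Let $u^{(\ell)}=\eta_0$ on $\Gamma$ and $u^{(\ell)}=0$ elsewhere. The extension $\eta_0(x)(1-y)$ shows $\|Pu\|_S^2\lesssim1$. Every $\tilde u\in\widetilde W$ with $B\tilde u=Bu$ has the jump $\eta_0$ across $\Gamma$. By Lemma 4.5(a) and the vanishing average,
$$
\|\tilde u\|_S^2\gtrsim|\eta_0|_{\mathcal S}^2\gtrsim\|\eta_0\|^2\gtrsim1.
$$
The claim follows from (3.1).

*Step 2: $\lambda_{\max}\gtrsim\rho$ if $\rho$ is large.* In this case, $p$ is large. Let $\Gamma=\Gamma^{(k,\ell)}$ realize $\rho$, and assume without loss of generality that $\beta_0\ge\beta_1$. Testing with $\theta_{\beta_0}$ shows $\omega_\Gamma\gtrsim\beta_0\ge p^2$. We construct $v\in\mathcal S_0\setminus\{0\}$ with zero average and
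$$
\|v'\|\gtrsim\omega_\Gamma\|v\|. \tag{4.9}
$$
Let $\phi\in\mathcal S$ satisfy $\|\phi\|=1$ and $\|\phi'\|=\omega_\Gamma$. By Lemmas 4.3 and 4.4, the function $v:=\phi-\phi(0)\theta_{\beta_0}-\phi(1)\bar\theta_{\beta_1}$ satisfies $\|v\|\lesssim1$ and $\|v'\|\ge\omega_\Gamma-C\beta_0$. This gives (4.9) if $\omega_\Gamma\ge2C\beta_0$.

Otherwise, take $v:=\theta_{\beta_0}-\theta_{\beta_0/M}$ with a fixed large $M$. Then $\|v'\|^2\gtrsim\beta_0$ and $\|v\|^2\lesssim1/\beta_0$, which again gives (4.9). In both cases, we subtract the multiple of $\eta$ that makes the average vanish. This preserves (4.9), because $\omega_\Gamma$ is large.

Let $u^{(\ell)}=v$ on $\Gamma$ and $u^{(\ell)}=0$ elsewhere. Lemma 4.5(b), $|v|_{\mathcal S_0}^2\le\|v\|\|v'\|$ and (4.9) give
$$
\|u\|_S^2\lesssim(\omega_\Gamma^{-1}+\beta_{\ell,k}^{-1})\|v'\|^2.
$$
Comparing with (4.8) proves the claim.

*Step 3: $\lambda_{\max}\gtrsim\Lambda_\times^2$ if $\Lambda_\times$ is large.* Let $\Omega^{(\ell)}$ realize $\Lambda_\times$, with interfaces $\Gamma=\{y=0\}$ and $\{x=0\}$. Let $N\eqsim\Lambda_\ell$ be the largest integer with $4^N\le p/\widehat h_\ell$. Define
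$$
g:=\sum_{n=1}^N\theta_{2^n}-\sum_{n=N+1}^{2N}\theta_{2^n}\in\mathcal S_0 .
$$
With $\chi(s):=\min\{s^{1/2},s^{-1/2}\}$, Lemma 4.4 and the triangle inequality give
$$
\mathcal K_{\mathcal S_1}(t,g)\lesssim t^{1/2}\sum_{n=1}^{2N}\chi(2^nt).
$$
The sum is bounded uniformly in $t$, and $\int_0^\infty\chi(s)\,ds/s=4$. So (4.2) yields $|g|_{\mathcal S_1}^2\lesssim N$. Moreover, $\|g'\|^2\lesssim4^N\le\beta_{\ell,k}$.

Lemma 4.5(b) with $X=\mathcal S_1$ now provides an extension $U$ of $g$ with $|U|_{H^1}^2\lesssim N$. It vanishes on $\{x=1\}$, on $\{y=1\}$ and at the origin.

On the other hand, $\|g\|_{L_2(0,t)}\le\|g-z\|+t\|z'\|$ for all $z\in\mathcal S_0$ and $t\le1$. Hence $\mathcal K_{\mathcal S_0}(t,g)\gtrsim\|g\|_{L_2(0,t)}$. For $1\le m\le N$ and $2^{-m-1}\le t\le2^{-m}$, we have
$$
\|g-m\|_{L_2(0,t)}\le\sum_{n\le m}t\|\theta_{2^n}'\|+\sum_{m<n\le2N}\|\theta_{2^n}\|\lesssim t^{1/2}.
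$$
Therefore (4.2) gives
$$
|g|_{\mathcal S_0}^2\gtrsim\sum_{m=1}^N(m-C)_+^2\gtrsim N^3. \tag{4.10}
$$

The averages $a_1,a_2$ of $U$ on the two interfaces satisfy $a_i^2\lesssim N$, by the trace and Friedrichs inequalities. Let $u^{(\ell)}$ be the trace of
$$
U-a_1\eta(x)(1-y)-a_2(1-x)\eta(y),
$$
where $\eta$ is chosen for the respective interface. Then $\|u\|_S^2\lesssim N$. By (4.8) and (4.10), $\|Pu\|_S^2\gtrsim|g-a_1\eta|^2_{\mathcal S_0}\gtrsim N^3$. This proves the claim and completes the proof of Theorem 4.1. $\square$

### 4.6. Proof of Corollary 4.2

On a quasi-uniform grid with inner multiplicity $m$, we have $t_j\eqsim\min\{1,\lceil j/m\rceil\widehat h\}$. Thus (2.1) becomes
$$
\beta\eqsim p^2+\frac{pm}{\widehat h}\Big(1+\log\frac pm\Big). \tag{4.11}
$$
In case (a), this gives $\beta_{k,\ell}\eqsim\beta_{\ell,k}$ and so $\rho\lesssim1$.

For arbitrary multiplicities, $\beta$ lies between its values for $m=1$ and $m=p$. Hence
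$$
\frac{\beta_{\ell,k}}{\beta_{k,\ell}}\lesssim\frac{p^2/\widehat h_k}{p^2+(p/\widehat h_k)(1+\log p)}\eqsim\min\Big\{\frac1{\widehat h_k},\frac p{1+\log p}\Big\}, \tag{4.12}
$$
which proves (b).

For (c), divide $(0,2)^2$ into four unit squares with uniform grids of size $1/n$. Use simple inner knots in the $x$-direction on the two left patches, and inner multiplicity $p$ in all other knot vectors. This discretization is matching, and $\Lambda_\times=\Lambda$.

On a vertical interface with $\Omega^{(k)}$ on the left, we have $\beta_{\ell,k}=p^2n$. Lemma 4.4 gives $\omega_\Gamma\gtrsim p^2n$. By (4.11), $\rho$ therefore has the order of the right-hand side of (4.12). $\square$

## 5. Three-dimensional domains

Let $\Omega\subset\mathbb R^3$ and $\widehat\Omega=(0,1)^3$, and keep Assumption 1. Two patches are disjoint or meet in one common face, edge or vertex, and at most $C_2$ patches share a vertex. Parameterizations and knot vectors agree on common faces and edges, up to symmetries of the cube. The grids are quasi-uniform, and all inner knots have the same multiplicity $m$.

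The vertex values and the edge averages are primal. All non-vertex interface coefficients are coupled in a fully redundant way, and we use multiplicity scaling. Then (3.1) remains valid.

**Theorem 5.1.** *Let $\gamma_k:=p\,h_k/H_k+m\,(1+\log(p/m))$. Then*
$$
\kappa\lesssim\max_k\,(\Lambda_k^2+\gamma_k).
$$
*If $\Omega^{(\ell)}$ has an interior edge that is its entire intersection with some other patch, then $\kappa\gtrsim\Lambda_\ell^2+\gamma_\ell$.*

For maximum smoothness and $p\lesssim\min_kH_k/h_k$, the bound is again $\Lambda^2$. For $C^0$ splines, it is $\Lambda^2+p$.

All estimates below involve only patches that share an edge, and these have comparable $H_k$ and $\widehat h_k$. So we drop the patch index, as well as the common factor $H$ in the energies. By (4.11), all boundary indices are comparable to one number $\beta$, and $\gamma\eqsim\beta\epsilon$. We define $U_k$ as before and write $E$ for the sum of $|U_k|^2_{H^1(\widehat\Omega)}$ over the patches involved.

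**Lemma 5.2.** *Let $u\in\widetilde W$, and let $e\in\mathcal S_0$ be the difference of the traces of $U_k$ and $U_\ell$ on a common edge. Let $c_k,c_\ell$ be their means over $\widehat\Omega$. Then*
$$
|c_k-c_\ell|^2+\|e\|^2\lesssim\Lambda E,\qquad\|e'\|^2\lesssim\beta^2E,\qquad|e|^2_{\mathcal S_0}\lesssim\beta E.
$$

*Proof.* Let the edge be $\{y=z=0\}$. Expand $U_k-c_k=\sum_j\phi_j(x)V_j(y,z)$ in the eigenbasis of $\mathcal S$, and put $\sigma_j:=1+\omega_j$. The Poincaré inequality gives
$$
\sum_j\big(|V_j|_{H^1}^2+\sigma_j^2\|V_j\|_{L_2}^2\big)\lesssim E.
$$
By (4.3) and Lemma 4.5(a), the $j$th summand bounds $\sigma_j\|V_j(\cdot,0)\|^2+|V_j(\cdot,0)|_{\mathcal T}^2$ up to a constant, where $\mathcal T$ is the spline space in $y$.

Let $f=\sum_jf_j\phi_j$ be the trace of $U_k-c_k$ on the edge. Lemma 4.6 and two applications of Lemma 4.3 give, respectively,
$$
\sum_j\frac{f_j^2}{\log(2+\beta/\sigma_j)}\lesssim E,\qquad\|f'\|^2\lesssim\beta^2E. \tag{5.1}
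$$
The same holds for $U_\ell$. In particular, $\|f\|^2\lesssim\Lambda E$. Since $e$ has zero average, the first two claims follow.

Write $e=\sum_je_j\phi_j$ and $A:=\sum_j\sigma_j^{1/2}e_j^2$. Use the first bound in (5.1) for $\sigma_j\le\beta$ and the second one for $\sigma_j>\beta$. For the constant $c_k-c_\ell$, use $\Lambda\lesssim\beta^{1/2}$. This yields $A\lesssim\beta^{1/2}E$.

For $t\le1$, let $g$ be the part of $e$ with $\sigma_j\le1/t$. Then $\|e-g\|^2+t^2\|g'\|^2\le t^{1/2}A$. By (4.3), the part with $2^i\le\sigma_j<2^{i+1}$ has end values $\lesssim2^{i/4}A^{1/2}$. So $|g(0)|^2+|g(1)|^2\lesssim t^{-1/2}A$, and (4.5) gives
$$
\mathcal K_{\mathcal S_0}(t,e)^2\lesssim(\beta t)^{1/2}E.
$$
This also holds for $t\ge1$, since $\|e\|^2\le A$. For $t\le1/\beta$, we use $\mathcal K_{\mathcal S_0}(t,e)^2\le t^2\|e'\|^2\lesssim t^2\beta^2E$ instead. Now (4.2) proves the last claim. $\square$

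*Proof of Theorem 5.1.* For $u\in\widetilde W$, the function $(Pu)^{(k)}$ is a sum of face parts and edge parts. We extend each part separately.

*Faces.* Let $J(x,y)$ be the jump across the face $\{z=0\}$. It vanishes at the vertices. The face part is $w/2$, where
$$
w(\cdot,y)=J(\cdot,y)^\circ-b_0(y)J(\cdot,0)-b_1(y)J(\cdot,1)\in\mathcal S_0.
$$
We extend $w$ as in Lemma 4.5(b), using the product eigenbasis of $\mathcal S_0\otimes\mathcal T_0$ with frequencies $(\omega_i^2+\tilde\omega_j^2)^{1/2}$. Up to a constant, the energy is bounded by
$$
\int_0^1|w(\cdot,y)|^2_{\mathcal S_0}\,dy+\beta^{-1}\|\partial_xw\|^2_{L_2} \tag{5.2}
$$
plus the same expression with $x$ and $y$ interchanged.

Lemma 4.5(a), applied for each fixed $y$, gives
$$
\int_0^1|J(\cdot,y)|^2_{\mathcal S}\,dy+\beta^{-1}\|\partial_xJ\|_{L_2}^2\lesssim E.
$$
The trace and Poincaré inequalities and Lemma 5.2 give $\|J\|^2_{L_2}\lesssim\Lambda E$. By (4.4) and Lemmas 4.7 and 5.2, the first term in (5.2) is $\lesssim(\Lambda^2+\epsilon\beta)E$. By (4.4) and Lemma 5.2, the second term is $\lesssim(1+\Lambda/(\beta\epsilon)+\epsilon\beta)E$. Both are $\lesssim(\Lambda^2+\gamma)E$.

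*Edges.* An edge part is the trace of $e(x)b_0(y)b_0(z)$, where $e$ is a mean of differences as in Lemma 5.2. Expand $e=\sum_je_j\phi_j$ in the eigenbasis of $\mathcal S_0$. Let $\nu_j:=\min\{\beta,\max\{\omega_j,1/\epsilon\}\}$ and
$$
\Theta_j(y,z):=b_0(y)\theta_{\nu_j}(z)+\theta_{\nu_j}(y)b_0(z)-\theta_{\nu_j}(y)\theta_{\nu_j}(z),
$$
where each factor belongs to the spline space of its variable.

The function $\Theta_j$ has the same boundary values as $b_0(y)b_0(z)$. It satisfies $\|\Theta_j\|^2_{L_2}\lesssim\epsilon/\nu_j$ and $|\Theta_j|^2_{H^1}\lesssim\epsilon\nu_j$. By Lemma 5.2, the extension $\sum_je_j\phi_j\Theta_j$ thus has energy
$$
\lesssim\|e\|^2+\epsilon|e|^2_{\mathcal S_0}+\epsilon\beta^{-1}\|e'\|^2\lesssim(\Lambda+\gamma)E.
$$
Summing over all parts proves the upper bound.

*Lower bound.* We may assume that $\Lambda_\ell^2+\gamma_\ell$ is large. Let $\{y=z=0\}$ be the given edge of $\Omega^{(\ell)}$. The two faces that contain it are interfaces. The argument of Step 1 in Section 4.5, applied to the jump $\eta_0(x)\eta_0(y)$ on one of them, gives $\lambda_{\min}\lesssim1$.

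If $\Lambda_\ell$ is large, take $u^{(\ell)}$ to be the trace of $\eta(x)U(y,z)$, with $U$ from Step 3. This function vanishes on all edges and has energy $\lesssim N$. On the neighbor across $\{z=0\}$, we apply Lemma 4.5(a) and (4.10) for each fixed $x$. This gives $\|Pu\|_S^2\gtrsim N^3$, and so $\lambda_{\max}\gtrsim\Lambda_\ell^2$.

If $\gamma_\ell$ is large, then so is $p$. Step 2 provides $v\in\mathcal S_0\setminus\{0\}$ with zero average and $\|v'\|\gtrsim\beta\|v\|$. Take $u^{(\ell)}$ to be the trace of $v(x)\theta_\beta(y)\theta_\beta(z)$. Its energy is $\lesssim\beta^{-2}\|v'\|^2$.

On the patch that shares only the given edge, $Pu$ is the trace of $-v(x)b_0(y)b_0(z)/n$, where $n\le C_2$ is the number of patches at the edge. By Lemma 4.3 and (4.4), its energy is $\gtrsim\beta^{-1}\epsilon\|v'\|^2$. Hence $\lambda_{\max}\gtrsim\beta\epsilon\eqsim\gamma_\ell$. $\square$

## 6. Comparison with numerical results

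For maximum smoothness, Corollary 4.2(a) says that the order of $\kappa$ depends on $p$ and $h$ only through $p/h$. We compare this with the values reported in [15, Table 4] for Algorithm A on the Yeti footprint. There, $h\eqsim2^{-r}$. We have rearranged the values according to $2^rp$.

| $2^rp$ | $p=2$ | $p=4$ | $p=8$ |
|---|---|---|---|
| 32 | 9.22 | 9.11 | 9.39 |
| 64 | 12.17 | 12.03 | 12.20 |
| 128 | 15.58 | 15.40 | 15.57 |
| 256 | 19.42 | 19.20 | 19.39 |

The rows are nearly constant, and $\sqrt\kappa$ increases by about $0.45$ from each row to the next. This agrees with a growth like $\log^2(pH/h)$.

## 7. Conclusions

For matching planar discretizations, we have determined the condition number of IETI-DP with multiplicity scaling up to constants. It is polylogarithmic in $p$ if the smoothness is uniform. On quasi-uniform grids with mixed smoothness, it can be as large as $p/\log p$. Resolution scaling, which only requires the sums (2.1), restores the polylogarithmic bound for all multiplicities.

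In three dimensions, the sharp bound contains an additional term, which comes from the B-splines at the edges. That result is restricted to uniform smoothness and to one choice of primal degrees of freedom. Other choices, as well as the non-matching settings of [16, 19], are not treated here.
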